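\documentclass{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\modm}{\mathcal{M}}
\newcommand{\mbar}{\overline{\mathcal{M}}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\V}{\widehat{V}}
\newcommand{\spin}{\mathrm{spin}}
\renewcommand{\Re}{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}

\title[Super Weil-Petersson measures and the Ramond gas]{Super Weil-Petersson measures and the critical point of the Ramond gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

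\begin{abstract}
Super Weil-Petersson volumes with any number of Ramond points are stored in power series in a variable $s$, which are known to satisfy the Stanford-Witten recursion order by order. We treat the recursion as a system of integral equations at a fixed value $s>0$. We prove that it has a non-negative solution exactly when $s<s_c=0.1285\ldots$, an explicit value of a Bessel function. The solution is then unique, with no assumption on its growth, and is given by the volumes. The same threshold governs the underlying measures on the moduli space of curves. We prove that they are strictly positive, and that their sum over the number of Ramond points is finite for $s<s_c$ and infinite on every open set for $s\geq s_c$. We also find the asymptotics of the volumes, in every genus, as the number of Ramond points grows.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

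Besides its Weil-Petersson measure $\mu^{WP}$, the moduli space of curves carries a family of measures built from spin structures. These were defined by Norbury \cite{NorEnu,NorSup}, following work of Stanford and Witten \cite{SW} on super Riemann surfaces. For $\sigma=(1^n,0^m)$ with $m$ even, let $\modm^{\spin}_{g,\sigma}$ be the moduli space of genus $g$ spin curves with $n$ Neveu-Schwarz points and $m$ Ramond points, and let $p:\modm^{\spin}_{g,\sigma}\to\modm_{g,n+m}$ forget the spin structure. The $3/2$ differentials form a bundle $E^\vee\to\modm^{\spin}_{g,\sigma}$ of rank $r=2g-2+n+\frac12m$, with Hermitian metric
\begin{equation}\label{metric}
\langle\eta,\xi\rangle=\int_C\frac{\overline\eta\,\xi}{\sqrt h},
\end{equation}
where $h$ is the complete hyperbolic metric on the punctured curve. Its Euler form $e(E^\vee)$ is the top Chern form of \eqref{metric}.

Let $\widehat\psi_i$ be the Chern form of the canonical norm on the cotangent line at the $i$th cusp \cite{WolCusp}. For $L\in\br_{\geq0}^n$ put
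\[
\omega_L=\omega^{WP}+\frac12\sum_{i=1}^nL_i^2\widehat\psi_i,\qquad
\mu^{(m)}_{g,n}(L)=2^{g-1+n+\frac12m}\,p_*\big\{e(E^\vee)\exp\omega_L\big\},
\]
where we keep the part of top degree. At $L=0$ this is the measure of \cite{NorSup}. For $L\neq0$ that paper transports Mirzakhani's symplectic form to the moduli space of cusped surfaces by a diffeomorphism; we use the K\"ahler representative $\omega_L$ of its class. When $2g-2+n>0$, the map $\pi^{(m)}$ that forgets the Ramond points produces the \emph{Ramond gas}
\[
\mu_{g,n}(s,L)=\sum_{m}\frac{s^m}{m!}\pi^{(m)}_*\mu^{(m)}_{g,n}(L)\qquad\text{on }\modm_{g,n}.
\]

The algebro-geometric counterparts of these measures are the super volumes
\begin{equation}\label{vol}
\begin{split}
\V^{(m)}_{g,n}(L)&=\int_{\mbar_{g,n+m}}\Omega_g^{(1^n,0^m)}\exp\Big(2\pi^2\kappa_1+\frac12\sum_{i=1}^nL_i^2\psi_i\Big),\\
\V_{g,n}(s,L)&=\sum_{m}\frac{s^m}{m!}\V^{(m)}_{g,n}(L).
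\end{split}
\end{equation}
Here $\Omega_g^\sigma=2^{g-1+n+\frac12m}p_*c_r(\bar E^\vee)$, where $\bar E$ is the natural extension of $E$ to stable spin curves. The conventions are those of \cite{NorSup}, so that $\Omega_0^{(1,0,0)}=1$, and terms with $m$ odd or $2g-2+n+m\leq0$ are zero.

Define the kernels
\begin{gather*}
q(x)=\frac1{4\pi\cosh(x/4)},\qquad D(x,t)=q(x-t)-q(x+t),\\
R(x,y,t)=\tfrac12\big(D(x+y,t)+D(x-y,t)\big).
\end{gather*}
The Stanford-Witten recursion, for unknowns $U_{g,n}$ with $g\geq0$ and $n\geq1$, is
\begin{align}\label{rec}
L_1U_{g,n}(L)&=\frac12\int_0^\infty\!\!\int_0^\infty xy\,D(L_1,x+y)P_{g,n+1}(x,y,L_K)\,dx\,dy\\
&\quad+\sum_{j=2}^n\int_0^\infty xR(L_1,L_j,x)U_{g,n-1}(x,L_{K\setminus j})\,dx
+\delta_{1n}\Big(\frac{s^2\delta_{0g}}2+\frac{\delta_{1g}}8\Big)L_1,\nonumber
\end{align}
where $K=\{2,\dots,n\}$ and
\[
P_{g,n+1}(x,y,L_K)=U_{g-1,n+1}(x,y,L_K)+\!\!\sum_{\substack{g_1+g_2=g\\K_1\sqcup K_2=K}}\!\!U_{g_1,|K_1|+1}(x,L_{K_1})U_{g_2,|K_2|+1}(y,L_{K_2}).
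\]
The case $(g,n)=(0,1)$ involves only one unknown and is called the \emph{disk equation}:
\begin{equation}\label{disk}
U(L)=\frac{s^2}2+\frac1{2L}\int_0^\infty\!\!\int_0^\infty xy\,D(L,x+y)U(x)U(y)\,dx\,dy.
\end{equation}

The main theorems of \cite{NorSup} state that $\V_{0,1}$ satisfies \eqref{disk} as a formal series in $s$, and that the $\V_{g,n}$ satisfy \eqref{rec} up to $O(s^4)$. Alexandrov and Norbury \cite{AN} removed the error term, so that \eqref{rec} holds to all orders. Johnson \cite{Joh1,Joh2} then found a spectral curve for these series and derived \eqref{rec} from it.

At the level of formal series, existence and uniqueness of a solution are automatic. At an actual value of $s$ neither is clear, since $U_{g,n}$ appears on both sides of \eqref{rec} and the disk equation is non-linear. This paper settles both questions for every $s>0$. Let $J_k$ and $I_k$ be the Bessel and modified Bessel functions, and put
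\[
S(a)=aJ_0(2\pi a).
\]
Let $a_c=0.19986\ldots$ be the first positive zero of $S'$, and let
\[
s_c=S(a_c)=0.12850\ldots.
\]
For $0\leq s\leq s_c$ we write $a=a(s)$ for the root of $S(a)=s$ in $[0,a_c]$.

A \emph{solution} of \eqref{rec} is a collection of Borel functions $U_{g,n}:(0,\infty)\times[0,\infty)^{n-1}\to\br$ for which the integrals converge absolutely and \eqref{rec} holds at every point. We assume no continuity, symmetry or bound on growth.

\begin{theorem}\label{main}
Let $s>0$.
\begin{enumerate}[label=(\roman*)]
\item The disk equation \eqref{disk} has a non-negative solution if and only if $s\leq s_c$. This solution is unique, and it is the sum of the convergent series
\[
\V_{0,1}(s,L)=\int_0^{a}\big(s-S(b)\big)I_0(bL)\,db.
\]
\item The recursion \eqref{rec} has a non-negative solution if and only if $s<s_c$. This solution is unique, and it is given by the sums of the convergent series $\V_{g,n}(s,L)$.
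\end{enumerate}
\end{theorem}

Non-negativity cannot be dropped from the uniqueness statements; see Remark~\ref{second}. It is also the natural condition geometrically, by the next theorem.

\begin{theorem}\label{measure}
Let $L\in\br_{\geq0}^n$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $m$ is even, $2g-2+n+m>0$ and $(g,m)\neq(0,0)$. Then $\mu_{g,n}^{(m)}(L)$ has a smooth, strictly positive density, and its total measure is $\V_{g,n}^{(m)}(L)$.
\item Suppose that $2g-2+n>0$. For $0<s<s_c$, the Ramond gas is a finite measure with total measure $\V_{g,n}(s,L)$, and
\begin{equation}\label{lower}
\mu_{g,n}(s,L)\ \geq\ \Big(\frac{a^2}{S'(a)}\Big)^{2g-2+n}\prod_{i=1}^nI_0(aL_i)\cdot\mu^{WP}.
\end{equation}
For $s\geq s_c$, it is infinite on every Borel set of positive Weil-Petersson measure.
\end{enumerate}
\end{theorem}

When $g=m=0$, the measure and the volume both vanish for degree reasons. The equality of the total measure with an intersection number is asserted in \cite{NorSup}, on the grounds that \eqref{metric} extends smoothly to stable spin curves. In fact the metric can blow up at a Ramond node (Remark~\ref{blowup}). We give a different proof, in which positivity takes the place of smoothness.

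The radius of convergence comes from the following asymptotics. Write $\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_g=\int_{\mbar_{g,n}}\prod\psi_i^{k_i}$, and put
\[
\gamma=1+4\pi^2a_c^2,\qquad C_g=\frac{2^{(1-5g)/2}\,\langle\tau_0^3\tau_2^{3g}\rangle_g}{(3g)!\,\Gamma\big(\frac{5g+1}2\big)}>0.
\]

\begin{theorem}\label{asym}
Fix $g,n\geq0$ and $L\in\br^n$. As $m\to\infty$ through even integers,
\begin{equation}\label{eq:asym}
\frac{\V_{g,n}^{(m)}(L)}{m!}\sim C_g\,\gamma^{\frac{g-1}2}\,\frac{m^{n+\frac{5g-7}2}}{s_c^{2g-2+n+m}}\prod_{i=1}^na_cI_0(a_cL_i).
\end{equation}
In particular every $\V_{g,n}(s,L)$ has radius of convergence $s_c$, and it converges at $s_c$ exactly when $g=0$ and $n\leq2$.
\end{theorem}

Theorem~\ref{asym} is the analogue of the asymptotics of Manin and Zograf \cite{MZ} for Weil-Petersson volumes with many cusps. We deduce it from a closed formula of Itzykson-Zuber type \cite{IZ}, using the results of \cite{AN}. The equation $S(a)=s$ is the genus zero string equation of \cite{Joh1}, where closed formulae for many of the volumes also appear, and we regard the closed formula only as a tool. The threshold in Theorem~\ref{main} is analogous to the admissibility criterion for Boltzmann planar maps, for which see \cite{Bud}.

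Sections~\ref{sec:spin} and \ref{sec:stable} prove Theorem~\ref{measure}(i). Section~\ref{sec:gas} proves Theorem~\ref{asym} and Theorem~\ref{measure}(ii). Section~\ref{sec:rec} proves Theorem~\ref{main}.

\section{Moduli space of spin curves}\label{sec:spin}

Recall that a spin curve is a twisted curve $\cc$, with isotropy $\mathbb Z_2$ at the marked points, together with a square root $\theta$ of $\omega_\cc^{\log}$. The fibre of $E^\vee$ is $H^0(\cc,\omega_\cc\otimes\theta)$. On the coarse curve $C$ this space is $H^0(C,\omega_C\otimes\Lambda)$, where $\Lambda$ is a square root of $\omega_C$ away from the marked points. Near a marked point $x=0$, the line bundle $\Lambda$ is generated by $(dx/x)^{1/2}$ in the Ramond case and by $dx^{1/2}/x$ in the Neveu-Schwarz case. Its degree is $g-1+n+\frac12m>0$. We write $dd^c=\frac i{2\pi}\partial\bar\partial$.

\subsection{The hyperbolic metric in families}
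Let $\cu^\circ$ be the universal curve over $\modm_{g,n+m}$ with its marked points removed. On the fibres write $h=\lambda^2|dx|^2$. The function $\lambda$ is smooth on $\cu^\circ$ by \cite{AB}, and $\|dx\|=1/\lambda$ defines a metric on $\omega^{\log}$ over $\cu^\circ$, with Chern form $\alpha=dd^c\log\lambda^2$.

Each cusp has a canonical coordinate $w$, unique up to rotation, in which $\sqrt h=|dw|/(|w|\log|w|^{-1})$. The canonical norm on the cotangent line at the cusp is defined by $\|dw\|=1$. We use two results of Wolpert.

\begin{enumerate}[label=(W\arabic*)]
\item The form $\alpha$ is strictly positive on $\cu^\circ$, and $\omega^{WP}=2\pi^2\int_{\rm fibre}\alpha^2$. See \cite[\S5]{WolChern}, and \cite{TZ}, \cite[\S4]{WolCusp} for curves with cusps. Our $\omega^{WP}=\sum d\ell\wedge d\tau$ is twice the form used there.
\item The Chern form $\widehat\psi_i$ of the canonical norm is a positive multiple of the Takhtajan-Zograf form of the $i$th cusp. In particular $\widehat\psi_i\geq0$ \cite[Theorem 5 and Corollary 7]{WolCusp}.
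\end{enumerate}

\begin{lemma}\label{cusp}
In a holomorphic family of smooth pointed curves with parameter $t$, near a marked point $x=0$,
\[
\lambda^{-1}=|x|\big(A_1(t,x)\log|x|^{-1}+A_2(t,x)\big),
\]
where $A_1>0$ and $A_2$ are smooth across $x=0$.
\end{lemma}

\begin{proof}
Write the canonical coordinate as $w=xe^{f_t(x)}$ with $f_t$ holomorphic. The developing map of $h$ can be chosen to depend smoothly on $t$. Its monodromy around $x=0$ is parabolic, so it can be conjugated, smoothly in $t$, to a unit translation. Hence $\log|w|$ is smooth in $(t,x)$ for $x\neq0$. Since $\Re f_t$ is harmonic in $x$, the Poisson formula shows that it is also smooth at $x=0$. Finally $\lambda^{-1}=|x|\,|1+xf_t'|^{-1}(\log|x|^{-1}-\Re f_t)$, and $f_t'=2\partial_x\Re f_t$.
\end{proof}

\subsection{Positivity of the Euler form}
Berndtsson \cite[Theorem 1.2]{Ber} proved the following. Given a proper holomorphic submersion with K\"ahler total space, and a line bundle $\Lambda$ with a smooth semipositive metric, the $L^2$ metric on the direct image of $\omega_{\rm rel}\otimes\Lambda$ is Nakano semipositive. We adapt this to cusps.

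\begin{proposition}\label{nakano}
The metric \eqref{metric} on $E^\vee$ is smooth and Nakano positive.
\end{proposition}

\begin{proof}
Work with the family of compact coarse curves over a small ball centred at $t=0$. Since $\Lambda$ has positive degree on the fibres, after shrinking the ball it has a smooth metric $e^{-\phi_0}$ of positive curvature on the total space. In particular the total space is K\"ahler.

Away from the marked points, $h$ induces a metric $e^{-\phi}$ on $\Lambda$ with $dd^c\phi=\frac12\alpha$. For a holomorphic frame $\eta_k$ of $E^\vee$, the Gram matrix of \eqref{metric} is $H_{kl}(t)=\int\eta_k\overline\eta_le^{-\phi}$. By Lemma~\ref{cusp}, near the $i$th marked point
\[
e^{-\phi}=|x|^{-\sigma_i}\big(A_1\log|x|^{-1}+A_2\big).
\]
So $\phi\to-\infty$ there, $e^{-\phi}$ has an integrable majorant independent of $t$, and every $t$-derivative of $\phi$ at fixed $x$ is bounded. We may therefore differentiate under the integral, and $H$ is smooth.

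Choose a smooth function $\chi\geq0$ that vanishes near the marked points and is not identically zero on the central fibre. By (W1), after shrinking the ball, $\tilde\phi=\phi-\epsilon|t|^2\chi$ is plurisubharmonic for small $\epsilon>0$. Let $\phi_j$ be the regularised maximum of $\tilde\phi$ and $\phi_0-j$. This is a smooth semipositive metric on $\Lambda$, so its Gram matrix $H_j$ is Nakano semipositive.

We have $\phi_j\geq\tilde\phi$, with equality outside neighbourhoods of the marked points that shrink as $j\to\infty$. The $t$-derivatives of $\phi_j$ are bounded uniformly in $j$. By dominated convergence, $H_j$ converges in $C^2$ to the Gram matrix $\tilde H$ of $\tilde\phi$, which is therefore Nakano semipositive. Now
\[
\tilde H=H+\epsilon|t|^2G+O(|t|^3),\qquad G_{kl}=\int_{t=0}\chi\,\eta_k\overline\eta_le^{-\phi},
\]
and $G$ is positive definite. At $t=0$, the curvature of $H$ thus exceeds that of $\tilde H$ by the Nakano positive tensor $\epsilon\sum_jdt_j\wedge d\bar t_j\otimes G$.
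\end{proof}

Positivity of the Chern forms of a Nakano positive bundle is known \cite{Li,Fin}. We recall the argument in the form that we need.

\begin{cor}\label{positive}
A top degree product of $e(E^\vee)$ with semipositive $(1,1)$-forms is non-negative. If $(g,m)\neq(0,0)$, then $\mu^{(m)}_{g,n}(L)$ has a smooth, strictly positive density.
\end{cor}

\begin{proof}
In a unitary frame at a point, Nakano semipositivity means that the curvature matrix, or its transpose, is $\Theta_{kl}=\sum_\nu\xi^\nu_k\wedge\overline{\xi^\nu_l}$ for some $(1,0)$-forms $\xi_k^\nu$. Then
\[
\det(i\Theta)=\frac1{r!}\sum_{\nu_1,\dots,\nu_r}i^{r^2}\,\Xi_\nu\wedge\overline{\Xi}_\nu,\qquad
\Xi_\nu=\sum_{\rho\in S_r}\operatorname{sgn}(\rho)\,\xi^{\nu_1}_{\rho(1)}\wedge\dots\wedge\xi^{\nu_r}_{\rho(r)},
\]
which gives the first claim. By strict positivity, we can choose the $\xi^\nu$ so that a subfamily of them represents $\delta\,\omega^{WP}\otimes\mathrm{Id}$ for some $\delta>0$. Keeping only that subfamily bounds $e(E^\vee)$ below by a positive multiple of $(\omega^{WP})^r$. Finally $\omega_L\geq\omega^{WP}$ by (W2), and $\dim\modm_{g,n+m}-r=g-1+\frac12m\geq0$.
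\end{proof}

\section{Moduli space of stable curves}\label{sec:stable}

The extension $\bar E^\vee$ has fibre $H^0(\cc,\omega_\cc\otimes\theta)$ over a stable spin curve. We first show that all of our metrics degenerate more slowly than any power. We then show that, for semipositive metrics, this is enough to compute intersection numbers.

\subsection{Growth of the metrics}
Consider the universal deformation of a stable pointed curve, over a base that we shrink as needed. Near the $j$th node of the central fibre the family is $xy=t_j$. Near a marked point we use a fibre coordinate $x$ and set $y=0$. Let $\tau$ be a smooth function on the family which equals $|x|^2+|y|^2$ in these charts and is positive elsewhere. A smooth metric on $\omega^{\log}$ determines conformal metrics $h_0$ on the fibres, comparable with $|dx/x|^2$ in the charts.

\begin{lemma}\label{growth}
For each $\epsilon>0$, the following estimates hold uniformly over the smooth fibres.
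\begin{enumerate}[label=(\alph*)]
\item $c_\epsilon\tau^\epsilon h_0\leq h\leq Ch_0$.
\item The canonical norm of $dx$ at a marked point is bounded above and below.
\item If $\eta\in E^\vee$ has unit length for a fixed smooth metric on $\bar E^\vee$, then
\[
c\leq\langle\eta,\eta\rangle\leq C_\epsilon\prod_j|t_j|^{-\epsilon}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every point of a punctured smooth fibre is the centre of a holomorphic map from the unit disk whose derivative has $h_0$-length bounded below. In the charts, use the coordinate $\zeta=\log x$ to see this. The Schwarz lemma gives the upper bound.

Since $\omega^{\log}$ is relatively ample, we may assume that its smooth metric is positively curved along the fibres. Put $h_\epsilon=\tau^\epsilon\exp(\tau^\epsilon)h_0$. We claim that $h_\epsilon$ has Gauss curvature at most $-c'_\epsilon<0$ when $\epsilon$ is small. Outside the charts this follows from compactness, because $\epsilon\log\tau+\tau^\epsilon\to1$ in $C^2$ as $\epsilon\to0$. In a chart, $v=\log\tau$ satisfies $v_{\zeta\bar\zeta}=1-|v_\zeta|^2\geq0$. Hence
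\[
(\tau^\epsilon)_{\zeta\bar\zeta}=\tau^\epsilon\big(\epsilon v_{\zeta\bar\zeta}+\epsilon^2|v_\zeta|^2\big)\geq\epsilon^2\tau^\epsilon .
\]
So the density of $h_\epsilon$ with respect to $|d\zeta|^2$ is at most $C\tau^\epsilon$, and its logarithm has $\partial_\zeta\partial_{\bar\zeta}$ at least $\epsilon^2\tau^\epsilon$. This proves the claim. The Ahlfors-Schwarz lemma now gives $h\geq c_\epsilon'h_\epsilon$.

(b) Scale $x$ so that the chart contains $|x|<1$. Lifting the punctured disk to the covering associated with the cusp shows that the canonical coordinate $w(x)$ is a univalent map of the unit disk into itself, with $w(0)=0$. Thus $|w'(0)|\leq1$. On $|x|=\frac12$, Koebe's theorems give $|w'/w|\leq6$ and $|w|\leq2|w'(0)|$, while (a) gives $|w'/w|/\log|w|^{-1}=\lambda\geq c$. Hence $|w'(0)|\geq\frac12e^{-6/c}$.

(c) The square $\eta^2$ descends to a section of $(\omega_C^{\log})^{3}(-\sum p_i)$ on the coarse curve, depending continuously on $\eta\in\bar E^\vee$, and $\langle\eta,\eta\rangle=\int|\eta^2|/\sqrt h$. Thus $|\eta^2|\leq Ch_0^{3/2}$, with an extra factor $|x|$ near a marked point. By (a), the chart at a marked point contributes at most $C_\epsilon\int|x|^{1-\epsilon}|dx/x|^2$, which is finite for $\epsilon<1$. The chart at a node has $h_0$-area $O(\log|t_j|^{-1})$, and $\tau\geq2|t_j|$ on it. This gives the upper bound.

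For the lower bound, (a) gives
\begin{equation}\label{below}
\langle\eta,\eta\rangle\geq c\int|\eta^2|/\sqrt{h_0}.
\end{equation}
The right hand side is positive and lower semicontinuous on the unit sphere bundle of $\bar E^\vee$, including over nodal curves. It is therefore bounded below on compact sets.
\end{proof}

\begin{remark}\label{blowup}
If $\eta^2$ does not vanish at the $j$th node, then \eqref{below} gives $\langle\eta,\eta\rangle\geq c\log|t_j|^{-1}$. This happens for the odd spin structure on the once punctured torus $\mathbb C^*/t^{\mathbb Z}$, where $\eta=(dx/x)^{3/2}$ generates $\bar E^\vee$ near the Ramond node $t=0$. So \eqref{metric} does not extend to a continuous metric on $\bar E^\vee$.
\end{remark}

\subsection{The total measure}
The next lemma is an elementary case of the theory of full Monge-Amp\`ere mass, for which see \cite{BEGZ}.

Let $X$ be a smooth projective variety of dimension $d$, let $Z$ be an effective divisor, and put $X^\circ=X\setminus Z$. Let $\rho=-\log\|s_Z\|^2\geq1$, where $s_Z$ is a section defining $Z$, measured in a smooth metric. Call a smooth function $u$ on $X^\circ$ \emph{small} if $|u|\leq\epsilon\rho+C_\epsilon$ for every $\epsilon>0$.

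\begin{lemma}\label{mass}
Let $\beta_1,\dots,\beta_d$ be smooth closed real $(1,1)$-forms on $X$. Suppose that $\alpha_j=\beta_j+dd^cu_j\geq0$ on $X^\circ$, with each $u_j$ small. Then
\[
\int_{X^\circ}\alpha_1\wedge\dots\wedge\alpha_d=\int_X\beta_1\wedge\dots\wedge\beta_d.
\]
\end{lemma}

\begin{proof}
Let $T$ be a product of $d-1$ smooth closed semipositive $(1,1)$-forms on $X^\circ$, and suppose that $\int T\wedge\omega<\infty$ for a K\"ahler form $\omega$ on $X$. We first show that
\begin{equation}\label{step}
\int_{X^\circ}T\wedge\alpha_j=\int_{X^\circ}T\wedge\beta_j.
\end{equation}
The form $dd^c\rho$ extends smoothly to $X$, so $\int|T\wedge dd^c\rho|<\infty$. For a smooth function $\vartheta$ on $\br$ and $N>0$,
\[
dd^c\vartheta(\rho/N)=N^{-2}\vartheta''(\rho/N)\tfrac i{2\pi}\partial\rho\wedge\bar\partial\rho+N^{-1}\vartheta'(\rho/N)\,dd^c\rho.
\]
Take $\vartheta$ convex, zero on $[3,\infty)$, and with $\vartheta''\geq1$ on $[1,2]$. Then $\vartheta(\rho/N)$ has compact support in $X^\circ$, and Stokes' theorem gives
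\[
\int_{N\leq\rho\leq2N}T\wedge i\partial\rho\wedge\bar\partial\rho=O(N).
\]
Now let $\chi$ be a non-increasing cutoff, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The last two displays give $\int|T\wedge dd^c\chi(\rho/N)|=O(1/N)$. Since $u_j=o(N)$ where $\rho\leq2N$,
\[
\int\chi(\rho/N)\,T\wedge(\alpha_j-\beta_j)=\int u_j\,T\wedge dd^c\chi(\rho/N)\longrightarrow0.
\]
Monotone convergence for $\alpha_j$ and dominated convergence for $\beta_j$ give \eqref{step}.

We now prove, by induction on $k$, that
\[
\int_{X^\circ}\alpha_1\cdots\alpha_k\,\omega_{k+1}\cdots\omega_d=\int_X\beta_1\cdots\beta_k\,\omega_{k+1}\cdots\omega_d
\]
for all K\"ahler forms $\omega_i$ on $X$. The case $k-1$ shows that $T=\alpha_1\cdots\alpha_{k-1}\omega_{k+1}\cdots\omega_d$ satisfies the hypothesis of \eqref{step}. So we may replace $\alpha_k$ by $\beta_k$. This is a difference of two K\"ahler forms, and the case $k-1$ applies again.
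\end{proof}

\begin{proposition}\label{chernweil}
Let $B$ be a smooth irreducible projective variety with a morphism to $\mbar_{g,\sigma}^{\spin}$, and suppose that the preimage $B^\circ$ of $\modm_{g,\sigma}^{\spin}$ is non-empty. Then
\[
\int_{B^\circ}e(E^\vee)(\omega^{WP})^k\prod_i\widehat\psi_i^{\,k_i}=\int_Bc_r(\bar E^\vee)(2\pi^2\kappa_1)^k\prod_i\psi_i^{k_i}.
\]
\end{proposition}

\begin{proof}
Let $\bp(E)$ be the bundle of lines in $E$, and let $\xi$ be the Chern form of the induced metric on $\mathcal O(1)$. By Proposition~\ref{nakano}, $\xi\geq0$. The fibre integrals of the powers of $\xi$ are the Segre forms. The Chern forms of $E^\vee$ are given by the same universal polynomials in the Segre forms as in cohomology; see \cite{Mou} and \cite[Proposition 2.1]{LRRS}. So it suffices to prove the formula with $e(E^\vee)$ and $c_r(\bar E^\vee)$ replaced by a product of $l$ Segre forms and the corresponding product of Segre classes. When $r=0$ we take $l=0$.

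Let $X^\circ$ be the fibre product over $B^\circ$ of $l$ copies of $\bp(E)$ and $k$ copies of $\cu^\circ$. By (W1) and Tonelli's theorem, the left hand side is $(2\pi^2)^k$ times the integral over $X^\circ$ of a product of pullbacks of the semipositive forms $\xi$, $\alpha$ and $\widehat\psi_i$.

The space $X^\circ$ is dense in the fibre product over $B$ of the corresponding copies of $\bp(\bar E)$ and of the stable universal curve. Let $X$ be a resolution of this fibre product that is an isomorphism over $X^\circ$, such that $Z=X\setminus X^\circ$ is a divisor. Each of our forms is the Chern form of a metric on a line bundle that extends to $X$, namely $\mathcal O(1)$, $\omega^{\log}$ or a cotangent line.

The functions $t_j$, and the local equations $x$ of the marked points, pull back to local holomorphic functions on $X$ that vanish only on $Z$. Their absolute values are thus locally bounded below by a constant times a power of $\|s_Z\|$. Lemma~\ref{growth} now shows that the logarithm of the ratio of each metric to a smooth metric is small. By Lemma~\ref{mass}, the integral is the corresponding intersection number on $X$. Push this forward to $B$, using that $c_1(\omega^{\log})^2$ pushes forward to $\kappa_1$.
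\end{proof}

\begin{proof}[Proof of Theorem~\ref{measure}(i)]
Positivity is Corollary~\ref{positive}. Each component of $\mbar^{\spin}_{g,\sigma}$ is the image of a generically finite morphism from a smooth projective variety. Apply Proposition~\ref{chernweil} to this morphism and divide by its degree.
\end{proof}

The proof also shows that $\V_{g,n}^{(m)}$ is a polynomial in the $L_i^2$ with non-negative coefficients.

\subsection{Spin classes}\label{known}
We list the known properties of the classes $\Omega_g^\sigma$ that we will use. For a series $b(v)=\sum b_kv^k/k!$, write
\[
b[\psi]=\sum b_k\psi^k,\qquad\partial_b=\sum b_k\frac\partial{\partial t_k},\qquad\tilde b(v)=b(v+\tfrac12).
\]
Let $F_g(t)=\langle\exp\sum t_k\tau_k\rangle_g$ be the genus $g$ Kontsevich-Witten potential, regarded as a function of $t(v)=\sum t_kv^k/k!$.

\begin{enumerate}[label=(\Alph*)]
\item The pullback of $\Omega_g^\sigma$ to a boundary stratum is the product of the classes of the components, with Neveu-Schwarz points at the nodes \cite{NorSup,AN}.

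\item For $2g-2+n+m>0$ we have, by \cite{NorSup},
\begin{equation}\label{dilaton}
\V^{(m)}_{g,n+1}(L,2\pi i)=(2g-2+n+m)\V_{g,n}^{(m)}(L).
\end{equation}

\item Put $T_\beta(v)=1-J_0(2\sqrt{\beta v})$, so that $T_\beta[\psi]=1-e^{-\beta\psi}$. The translation theorem of \cite{NorSup} states that
\[
\int\Omega_g^{(1^n,0^m)}e^{\beta\kappa_1}\prod_{i=1}^nb_i[\psi_i]
=\sum_{l\geq0}\frac1{l!}\int\Omega_g^{(1^{n+l},0^m)}\prod_{i=1}^nb_i[\psi_i]\prod_{j=n+1}^{n+l}T_\beta[\psi_j].
\]

\item For $n\geq1$, $2g-2+n>0$ and polynomials $b_i$,
\[
\sum_m\frac1{m!}\int\Omega_g^{(1^n,0^m)}\prod_{i=1}^nb_i[\psi_i]=\partial_{\tilde b_1}\cdots\partial_{\tilde b_n}F_g(t^*),
\]
where $t^*(v)=(1+2v)^{-1/2}-1+v$. This is proven in \cite[\S\S2.2--2.3]{AN}, building on \cite{CGG}. There the right hand side is written as $\int\mathbb K\prod\psi_i^{(k_i)}$, where $\psi^{(k)}=\tilde b[\psi]$ for $b=v^k/k!$. The class $\mathbb K$ is inserted by the shift $t_k^*=(-1)^k(2k-1)!!$ for $k\geq2$.

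\item The series $\V_{g,n}(s,L)$ satisfy \eqref{rec} order by order in $s$ \cite[Theorem 2]{AN}. We use the normalisation of the kernels in \cite{NorSup}; the product formula for $D$ printed in \cite{AN} omits a factor $1/2\pi$.
\end{enumerate}

\section{The gas of Ramond points}\label{sec:gas}

\subsection{A closed formula}
Let $a=s+\pi^2s^3+\cdots$ be the power series inverse to $s=S(a)$. Define
\[
\Phi(u)=J_0(2\pi\sqrt{2u})-\frac s{\sqrt{2u}},\qquad M_d=\Phi^{(d)}(a^2/2).
\]
Explicitly,
\[
M_d=(-1)^da^{-2d}\big[(2\pi a)^dJ_d(2\pi a)-(2d-1)!!\,J_0(2\pi a)\big],\qquad M_1=\frac{S'(a)}{a^2}.
\]

\begin{proposition}\label{closed}
For $n\geq1$ and $2g-2+n>0$, the series $\V_{g,n}(s,L)$ is the expansion in $s$ of the finite sum
\begin{equation}\label{eq:closed}
\sum_{l\geq0}\frac{(-1)^l}{l!\,M_1^{2g-2+n+l}}\sum_{\substack{k_i\geq0\\d_j\geq2}}\Big\langle\prod_{i=1}^n\tau_{k_i}\prod_{j=1}^l\tau_{d_j}\Big\rangle_g\prod_{i=1}^n\Big(\frac{L_i}a\Big)^{k_i}I_{k_i}(aL_i)\prod_{j=1}^lM_{d_j}.
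\end{equation}
In genus zero,
\begin{equation}\label{genus0}
\begin{gathered}
\V_{0,3}=\frac{a^2}{S'(a)}\prod_{i=1}^3I_0(aL_i),\qquad
\V_{0,2}=\int_0^abI_0(bL_1)I_0(bL_2)\,db,\\
\V_{0,1}=\int_0^a\big(s-S(b)\big)I_0(bL)\,db.
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
We work over $\br[L][[s^2]]$. By a dimension count, $\V^{(m)}_{g,n}$ is homogeneous of degree $2g-2+m$ in $(\pi,L)$. Hence $s^{2g-2}\V_{g,n}(s,L)$ is obtained from $\sum_m\V^{(m)}_{g,n}/m!$ by the substitution $(\pi,L)\mapsto(s\pi,sL)$.

Put $\beta=2\pi^2s^2$ and $b_i(v)=I_0(sL_i\sqrt{2v})$, so that $b_i[\psi]=\exp(\frac12s^2L_i^2\psi)$. By (C), (D) and Taylor's formula,
\[
s^{2g-2}\V_{g,n}(s,L)=\partial_{\tilde b_1}\cdots\partial_{\tilde b_n}F_g(t),\qquad t=t^*+\tilde T_\beta.
\]
This is well defined because $t_0$ and $t_1$ are $O(s^2)$. In terms of $u=s^2(v+\frac12)$ we have
\[
v-t(v)=\Phi(u),\qquad\tilde b_i(v)=I_0(L_i\sqrt{2u}).
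\]
So $v-t(v)$ has the root $v_0=O(s^2)$ given by $u=a^2/2$.

We now follow \cite{IZ}. By the string equation, $\partial_{\tilde b_1}\cdots\partial_{\tilde b_n}F_g(t)$ is unchanged when the series $v-t(v)$ and $\tilde b_i(v)$ are all translated by $v_0$. The quadratic anomaly in genus zero does not contribute, since then $n\geq3$. After the translation,
\[
t_0=0,\qquad1-t_1=s^2M_1,\qquad t_d=-s^{2d}M_d\quad(d\geq2),
\]
and the $k$th coefficient of $\tilde b_i$ is $s^{2k}(L_i/a)^kI_k(aL_i)$. By the dilaton equation, summing over insertions of $\tau_1$ multiplies a correlator with $n+l$ other insertions by $(1-t_1)^{-(2g-2+n+l)}$. Since $\sum k_i+\sum d_j=3g-3+n+l$, the explicit powers of $s$ combine to $s^{2g-2}$. This proves \eqref{eq:closed}, and the formula for $\V_{0,3}$ is a special case.

By \eqref{dilaton}, $s\partial_s\V_{0,2}=\V_{0,3}(s,L_1,L_2,2\pi i)$. Since $s\partial_s=(S/S')\partial_a$ and $aI_0(2\pi ia)=S(a)$, this says $\partial_a\V_{0,2}=aI_0(aL_1)I_0(aL_2)$. Similarly,
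\begin{equation}\label{diskode}
(s\partial_s-1)\V_{0,1}(s,L)=\V_{0,2}(s,L,2\pi i)=\int_0^aS(b)I_0(bL)\,db.
\end{equation}
The expression for $\V_{0,1}$ in \eqref{genus0} is the unique solution of \eqref{diskode} that is $O(s^2)$.
\end{proof}

\subsection{Asymptotics}
Put $A=a^2$. The equation $s=S(a)$ becomes
\[
A=s^2\varphi(A),\qquad\varphi(A)=J_0(2\pi\sqrt A)^{-2}=\prod_k\big(1-4\pi^2A/j_k^2\big)^{-2},
\]
where $j_1=2.404\ldots,j_2,\dots$ are the positive zeros of $J_0$. The series $\varphi$ and $A\varphi'/\varphi$ have positive coefficients, apart from the zero constant term of the latter, and
\[
S'(a)=J_0(2\pi a)\big(1-A\varphi'(A)/\varphi(A)\big).
\]
So $S'$ has exactly one zero $a_c$ in $(0,j_1/2\pi)$, and it has no zero in the disk $|a|<a_c$. The alternating series for $S'$ gives $S'(\frac14)<1-3(\frac\pi4)^2+\frac54(\frac\pi4)^4<0$. Therefore
\begin{equation}\label{quarter}
a_c<\tfrac14.
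\end{equation}

By \cite[Theorem VI.6]{FS}, $A$ is a series in $s^2$ with positive coefficients and radius of convergence $s_c^2$. It continues to a $\Delta$-domain, that is, a larger disk with an acute sector at $s_c^2$ removed, and it has a square root singularity at $s_c^2$. Moreover $|A|<a_c^2$ at all other points of the closed disk of convergence.

The sum \eqref{eq:closed} is an even meromorphic function of $a$. It is regular at $a=0$ by Proposition~\ref{closed}, so its poles lie among the zeros of $S'$. Hence, as a function of $s^2$, it is analytic in a $\Delta$-domain. In particular the series $\V_{g,n}(s,L)$ with $n\geq1$ converge for $|s|<s_c$, and their sums are \eqref{eq:closed} and \eqref{genus0}.

\begin{proof}[Proof of Theorem~\ref{asym}]
We allow each $L_i$ to be real or equal to $2\pi i$, so that $I_0(a_cL_i)>0$. Suppose first that $n\geq3$.

Bessel's equation gives $S''(a_c)=-\gamma s_c/a_c^2$. Since $\Phi(b^2/2)=(S(b)-s)/b$, as $s\to s_c$ we have
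\[
M_1\sim\gamma^{1/2}s_ca_c^{-3}\big(1-s^2/s_c^2\big)^{1/2},\qquad M_2\to\frac{S''(a_c)}{a_c^3}=-\gamma s_ca_c^{-5}.
\]
In \eqref{eq:closed} we have $l\leq3g-3+n$, with equality only when all $k_i=0$ and all $d_j=2$. This term dominates. With $\nu=n+\frac52(g-1)>0$, it gives
\[
\V_{g,n}(s,L)\sim\frac{\langle\tau_0^n\tau_2^{3g-3+n}\rangle_g}{(3g-3+n)!}\;\frac{\gamma^{\frac{g-1}2}}{s_c^{2g-2+n}}\;\big(1-s^2/s_c^2\big)^{-\nu}\prod_{i=1}^na_cI_0(a_cL_i).
\]
By the transfer theorem \cite[Corollary VI.1]{FS}, the coefficient of $s^m$ for even $m$ is asymptotic to the same expression with $(1-s^2/s_c^2)^{-\nu}$ replaced by $s_c^{-m}(m/2)^{\nu-1}/\Gamma(\nu)$. This is \eqref{eq:asym} with a constant $C_{g,n}$ in place of $C_g$, and $C_{g,3}=C_g$.

Now set the last length equal to $2\pi i$. By \eqref{dilaton} and $a_cI_0(2\pi ia_c)=s_c$, the formula for $n+1$ implies the formula for $n$, with the same constant. So $C_{g,n}=C_g$ for all $n\geq3$, and \eqref{eq:asym} holds for $n=2,1,0$ as well.
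\end{proof}

\subsection{The measure of the gas}

\begin{proof}[Proof of Theorem~\ref{measure}(ii)]
Finiteness for $s<s_c$, and the value of the total measure, follow from part (i) and Theorem~\ref{asym}.

Let $d=3g-3+n$, and let $\omega_0$ be the pullback under $\pi^{(m)}$ of the Weil-Petersson form of $\modm_{g,n}$. The codifferential of $\pi^{(m)}$ is the inclusion of one space of quadratic differentials in another. Removing points increases the hyperbolic metric, so this inclusion does not increase the Petersson norm $\int|\eta|^2/h$. Hence $\omega_0\leq\omega^{WP}\leq\omega_L$.

Expand $\exp\omega_L=\exp\omega_0\cdot\exp(\omega_L-\omega_0)$. By Corollary~\ref{positive}, every resulting term contributes non-negatively. Since $\omega_0^{d+1}=0$, in top degree we obtain
\[
e(E^\vee)\exp\omega_L\ \geq\ \frac{\omega_0^d}{d!}\,e(E^\vee)\exp(\omega_L-\omega_0)=\frac{\omega_0^d}{d!}\,e(E^\vee)\exp\omega_L.
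\]
So the density of $\pi^{(m)}_*\mu_{g,n}^{(m)}(L)$ with respect to $\mu^{WP}$ is at least the integral of $2^{g-1+n+\frac12m}e(E^\vee)\exp\omega_L$ over the fibre of $\pi^{(m)}\circ p$.

Apply Proposition~\ref{chernweil} to smooth projective covers of the components of the closure of a general fibre. It shows that this integral is the constant $N_m\geq0$ given by the degree zero part of
\[
\pi_*^{(m)}\Big(\Omega_g^{(1^n,0^m)}\exp\big(2\pi^2\kappa_1+\tfrac12\textstyle\sum L_i^2\psi_i\big)\Big).
\]

We compute $N_m$ over a stable curve made of $2g-2+n$ rational components, each with three special points. As a cycle, the fibre over this curve is the sum of the products $\prod_v\mbar_{0,3+m_v}$ over all distributions of the $m$ points among the components. By (A) and the additivity of $\kappa_1$, the series $\sum N_ms^m/m!$ is a product of $2g-2+n$ copies of $\V_{0,3}$, with length zero at the nodes. By \eqref{genus0},
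\[
\sum_mN_m\frac{s^m}{m!}=\Big(\frac{a^2}{S'(a)}\Big)^{2g-2+n}\prod_{i=1}^nI_0(aL_i).
\]
This proves \eqref{lower}. The series has non-negative coefficients and tends to infinity as $s\uparrow s_c$. It therefore diverges for every $s\geq s_c$, which proves the last claim.
\end{proof}

\section{The recursion}\label{sec:rec}

\subsection{Existence}
The kernel
\begin{equation}\label{Dprod}
D(L,t)=\frac1\pi\,\frac{\sinh(L/4)\sinh(t/4)}{\cosh(L/2)+\cosh(t/2)}
\end{equation}
is positive for $L,t>0$. The kernel $R(L,L',t)$ takes negative values when $L'$ is large, but $R(L,0,t)=D(L,t)$. For fixed $L$ and $L'$, both kernels are $O(e^{-t/4})$.

The integral
\[
\int_0^\infty D(L,t)\,t^{2j+1}dt=\int_{\br}q(x)(L+x)^{2j+1}dx
\]
is an odd polynomial in $L$ with non-negative coefficients. Averaging it over $L\pm L'$ shows that the same integral with kernel $R$ also has non-negative coefficients. Consequently, when we substitute $U=\V$, \emph{each term of \eqref{rec} is a series in $s$ and $L$ with non-negative coefficients}.

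\begin{proposition}\label{exist}
For $0<s<s_c$ the functions $\V_{g,n}(s,\cdot)$ solve \eqref{rec}, and $\V_{0,1}(s_c,\cdot)$ solves \eqref{disk} at $s=s_c$. More generally, \eqref{eq:closed} and \eqref{genus0} solve \eqref{rec} with $s=S(a)$, with absolutely convergent integrals, for every $a$ in
\[
\Sigma=\{a\in\mathbb C\mid a\neq0,\ |\Re a|<\tfrac14,\ S'(a)\neq0\}.
\]
\end{proposition}

\begin{proof}
We have $|I_k(z)|\leq e^{|\Re z|}$. So, locally uniformly for $a\in\Sigma$, the closed formulae are bounded by a polynomial in $L$ times $\prod e^{|\Re a|L_i}$. Hence the integrals in \eqref{rec} converge absolutely and are holomorphic on $\Sigma$.

By \eqref{quarter}, $\Sigma$ contains $(0,a_c)$. For $a$ in this interval the partial sums of each series $\V_{g,n}$ are dominated by its sum. We may thus integrate term by term, and (E) gives \eqref{rec}. Since $\Sigma$ is connected, the identity holds throughout $\Sigma$. For the disk at $s_c$, let $s\uparrow s_c$ in \eqref{genus0} and \eqref{disk}, and use monotone convergence.
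\end{proof}

\begin{remark}\label{second}
The set $S(\Sigma)$ contains the punctured disk $0<|s|<s_c$, and also every non-zero imaginary $s$. For $S(\frac14)<s<s_c$, where $S(\frac14)=0.1180\ldots$, the equation $S(a')=s$ has a second root $a'\in(a_c,\frac14)$. This gives a second real solution of \eqref{rec}. Its disk function differs from $\V_{0,1}$ by $\int_a^{a'}(s-S(b))I_0(bL)\,db<0$. So uniqueness fails among solutions of arbitrary sign.
\end{remark}

\subsection{The disk function}
The first real singularity of the Laplace transform of a non-negative solution supplies a test function, which forces the solution to be minimal. We write $*$ for convolution on $[0,\infty)$.

\begin{lemma}\label{landau}
Let $s>0$, let $U\geq0$ solve \eqref{disk}, and put $f(L)=LU(L)$. There is a point $z_0\in(0,\frac14)$ such that
\[
\int_0^\infty e^{-z_0L}f(L)\,dL=\cos2\pi z_0.
\]
\end{lemma}

\begin{proof}
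The disk equation reads
\begin{equation}\label{diskf}
f(L)=\frac{s^2}2L+\frac12\int_0^\infty D(L,t)(f*f)(t)\,dt.
\end{equation}
By \eqref{Dprod}, $D(L,t)\leq C\sinh(L/4)D(1,t)$. Since $f(1)$ is finite, it follows that $f(L)\leq C'\sinh(L/4)$, and so $f*f$ is locally bounded. Also $e^{t/4}D(1,t)$ has a positive limit as $t\to\infty$. Therefore
\begin{equation}\label{finite}
\int_0^\infty e^{-t/4}(f*f)(t)\,dt<\infty.
\end{equation}
Let $F$ be the Laplace transform of $f$, and let $z_0$ be its abscissa of convergence. Since $f\geq\frac12s^2L$, we have $0\leq z_0\leq\frac14$.

From $\int_\br e^{zx}q(x)dx=1/\cos2\pi z$ we obtain, for $0<\Re z<\frac14$,
\begin{equation}\label{laplace}
\begin{split}
\int_0^\infty e^{-zL}D(L,t)\,dL&=\frac{e^{-zt}}{\cos2\pi z}-H(z,t),\\
H(z,t)&=2\int_0^\infty\cosh(zL)\,q(L+t)\,dL.
\end{split}
\end{equation}
For $x\geq0$ we have $q(x)=\frac1{2\pi}e^{-x/4}+O(e^{-3x/4})$. The leading term contributes $e^{-t/4}/\big(4\pi(\frac1{16}-z^2)\big)$ to $H$. So $\cos(2\pi z)H(z,t)$ continues holomorphically to $|\Re z|<\frac34$, where it is $O(e^{-t/4})$ locally uniformly in $z$. By \eqref{finite},
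\[
G(z)=\int_0^\infty\cos(2\pi z)H(z,t)(f*f)(t)\,dt
\]
is holomorphic in this strip.

After multiplication by $\cos2\pi z$, the identity \eqref{laplace} persists on $0<\Re z<\frac34$. Take the Laplace transform of \eqref{diskf} for $\frac14<\Re z<\frac34$ and complete the square:
\[
\big(F(z)-\cos2\pi z\big)^2=Q(z):=\cos^22\pi z-\frac{s^2\cos2\pi z}{z^2}+G(z).
\]
The function $Q$ is holomorphic for $0<\Re z<\frac34$, so this identity holds for $z_0<\Re z<\frac34$. Its left hand side is non-negative on the real axis, whereas $Q(z)\to-\infty$ as $z\downarrow0$. Hence $z_0>0$.

By Landau's theorem, the Laplace transform of a non-negative function is singular at its abscissa of convergence \cite[Chapter II, Theorem 5b]{Wid}. If $Q(z_0)\neq0$, then $F=\cos2\pi z\pm\sqrt Q$ would continue across $z_0$. So $Q(z_0)=0$, and monotone convergence gives $F(z_0)=\cos2\pi z_0$. Since $F(z_0)>0$, we have $z_0<\frac14$.
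\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Existence for $s\leq s_c$ is Proposition~\ref{exist}. Conversely, let $f=LU\geq0$ solve \eqref{diskf}. The right hand side of \eqref{diskf} is increasing in $f$. By (E) and induction, $f$ is therefore at least every partial sum of the series $f_0=L\V_{0,1}(s,L)$. So this series converges, and $s\leq s_c$ by Theorem~\ref{asym}.

The difference $w=f-f_0$ is non-negative, and
\[
w(L)=\frac12\int_0^\infty D(L,t)\big((f+f_0)*w\big)(t)\,dt\leq\int_0^\infty D(L,t)(f*w)(t)\,dt.
\]
Take $z_0$ from Lemma~\ref{landau}, and put $W=\int_0^\infty e^{-z_0L}w(L)\,dL$, which is at most $F(z_0)<\infty$. By \eqref{laplace} and $F(z_0)=\cos2\pi z_0$,
\[
W\leq W-\int_0^\infty H(z_0,t)(f*w)(t)\,dt.
\]
Since $H(z_0,t)>0$, we get $f*w=0$ almost everywhere. The bound on $w$ above then gives $w=0$ everywhere.
\end{proof}

\subsection{The general case}
Once the disk function is known, each remaining equation is linear in its own unknown. We rule out solutions of the homogeneous equation by passing to the equation with one more cusp.

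\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Existence for $s<s_c$ is Proposition~\ref{exist}. Let $U$ be any non-negative solution. By part (i), $s\leq s_c$ and $U_{0,1}=\V_{0,1}$.

Write $u_{g,n}=L_1U_{g,n}$ and $v_{g,n}=L_1\V_{g,n}$. Define a positive operator, acting in the first variable, by
\[
(\ck w)(L)=\int_0^\infty\!\!\int_0^\infty D(L,x+y)\,w(x)\,y\V_{0,1}(s,y)\,dx\,dy.
\]
For $(g,n)\neq(0,1)$, the recursion takes the form
\[
u_{g,n}=\ck u_{g,n}+\cs_{g,n}[U],
\]
where $\cs_{g,n}[U]$ involves only those $U_{g',n'}$ with $2g'+n'<2g+n$.

The operator $\ck$ raises the order in $s$ by two. So (E) gives $v_{g,n}=\sum_{j\geq0}\ck^j\cs_{g,n}[\V]$, as series with non-negative coefficients. By Tonelli's theorem this also holds numerically, with values in $[0,\infty]$, in each case used below. Iterating the equation for $u_{g,n}\geq0$ now shows that, for fixed $L_K$,
\begin{equation}\label{minimal}
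\cs_{g,n}[U]\geq\cs_{g,n}[\V]\quad\Longrightarrow\quad u_{g,n}\geq v_{g,n}.
\end{equation}
In particular $U_{0,2}(y,0)\geq\V_{0,2}(s,y,0)$.

\smallskip
\emph{The case $s=s_c$.} At $L_2=L_3=0$, all kernels in $\cs_{0,3}$ are non-negative, so $\cs_{0,3}[U]\geq\cs_{0,3}[\V]$. Then \eqref{minimal} and Theorem~\ref{asym} give $U_{0,3}(L_1,0,0)=\infty$. So there is no non-negative solution at $s_c$.

\smallskip
\emph{The case $s<s_c$.} By \eqref{genus0}, the bound $J_0\leq1$ and \eqref{diskode},
\begin{equation}\label{compare}
U_{0,2}(y,0)\geq\V_{0,2}(s,y,0)\geq\V_{0,2}(s,y,2\pi i)=(s\partial_s-1)\V_{0,1}(s,y)\geq\V_{0,1}(s,y).
\end{equation}
The last step holds because $\V_{0,1}$ has non-negative coefficients and is $O(s^2)$.

We prove that $U_{g,n}=\V_{g,n}$ by induction on $2g+n$. The inductive hypothesis gives $\cs_{g,n}[U]=\cs_{g,n}[\V]$. So $w=u_{g,n}-v_{g,n}$ satisfies $w=\ck w$, and $w\geq0$ by \eqref{minimal}. We show that $w(\cdot,L_K)=0$ by a second induction, on the number of non-zero entries of $L_K$.

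Consider the equation for $u'=u_{g,n+1}(\cdot,L_K,0)$. We claim that all of its terms are non-negative.
\begin{itemize}
\item This is clear for the terms with kernel $D$.
\item It holds for the terms with kernel $R(L_1,0,x)=D(L_1,x)$.
\item A term with kernel $R(L_1,L_j,x)$ and $L_j\neq0$ involves $U_{g,n}(x,L_{K\setminus j},0)$, which has fewer non-zero entries. By the second induction this equals $\V_{g,n}(s,x,L_{K\setminus j},0)$. The term is then the sum of a series with non-negative coefficients.
\end{itemize}
Discard everything except $\ck u'$ and the two terms that pair $U_{g,n}(\cdot,L_K)$ with $U_{0,2}(\cdot,0)$. By \eqref{compare},
\[
u'\ \geq\ \ck u'+\ck u_{g,n}(\cdot,L_K)\ \geq\ \ck u'+w(\cdot,L_K).
\]
Since $u'\geq0$ and $\ck w=w$, iteration gives $u'\geq Nw(\cdot,L_K)$ for every $N$. As $u'$ is finite, $w(\cdot,L_K)=0$.
\end{proof}

\subsection{Calculations}
We record some checks on the normalisations. Since $a=s+\pi^2s^3+\frac{11}4\pi^4s^5+\cdots$, and \eqref{genus0} gives $\partial_s\V_{0,1}(s,0)=a$, we find
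\[
\V_{0,1}(s,0)=\frac{s^2}{2!}+6\pi^2\frac{s^4}{4!}+330\pi^4\frac{s^6}{6!}+\cdots,
\]
in agreement with \cite{NorSup}. In genus one, \eqref{eq:closed} gives
\[
\V_{1,1}(s,L)=\frac1{24}\Big(\frac{LI_1(aL)}{aM_1}-\frac{M_2I_0(aL)}{M_1^2}\Big)=\frac18+\Big(\frac58\pi^2+\frac5{96}L^2\Big)s^2+\cdots.
\]
The recursion gives $\frac12(\frac12+\frac18)(\frac16L^2+2\pi^2)$ for the coefficient of $s^2$, which is the same. The first two constants in Theorem~\ref{asym} are $C_0=\sqrt{2/\pi}$ and $C_1=\frac1{24}$.

\end{document}
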